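\documentclass[11pt]{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\qaf}{U_q(\hat{\mathfrak{g}})}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Osh}{\mathcal{O}^{\mathrm{sh}}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bj}{\mathbf{j}}
\newcommand{\Bm}{\mathbf{m}}
\newcommand{\Bn}{\mathbf{n}}
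\newcommand{\Bz}{\mathbf{z}}
\allowdisplaybreaks

\title[A short proof of the Jordan--H\"older property]{A short proof of the Jordan--H\"older property for shifted quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hernandez and Zhang showed that a fusion product of simple modules in the category $\Osh$ of shifted quantum affine algebras has finite length and descends to a truncation with explicit parameters. They obtained the same result for tensor products in the category $\Ohat$ of the quantum affine algebra. We give a short proof of the whole theorem. The main step is to evaluate one matrix coefficient of the Drinfeld coproduct in two ways. The universal R-matrix, the Borel subalgebra and the Theta series are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Glie$ is a complex simple Lie algebra of finite dimension, $q\in\BC^\times$ has infinite order, and $\qaf$ is the corresponding untwisted quantum affine algebra.

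To every coweight $\mu$ of $\Glie$, Finkelberg and Tsymbaliuk \cite{FT} attached a \emph{shifted quantum affine algebra} $\CU_\mu$, together with a family of \emph{truncations} related to $K$-theoretic Coulomb branches. Hernandez \cite{H} defined a category $\CO_\mu$ of $\CU_\mu$-modules and a fusion product of highest $\ell$-weight modules in the sum $\Osh$ of these categories. Its simple objects $L(\Bm/\Bn)$ are indexed by ratios of tuples of polynomials.

Hernandez and Zhang \cite[Theorem 5.4]{HZ2} proved that a fusion product of simple modules has finite length and, after a one-dimensional twist, descends to a truncation whose parameters can be read off from the highest $\ell$-weights. They proved the same for Drinfeld--Jimbo tensor products of simple $\qaf$-modules in the category $\Ohat$. Results of this kind were known earlier for shifted Yangians \cite{HZ1}; see \cite{HN,KLLPW} for later developments. The purpose of this paper is to reprove all of \cite[Theorem 5.4]{HZ2} by a direct computation with Drinfeld generators (Theorem \ref{thm:main}).

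Truncations are defined by requiring certain series $\SA_i^\pm(z)$ to be polynomial. In \cite{HZ2} one restricts modules to the Borel subalgebra and identifies $\SA_i^+(z)$ with an entry of the universal R-matrix. The proof then rests on two theorems of Zhang, the polynomiality of R-matrices and the polynomiality of Theta series \cite[Theorems 11.4 and 9.5]{Z}. It ends with an appeal to the finiteness of the set of simple modules of a truncation \cite[Theorem 11.15]{H}.

Our proof is organized around the identity
\[
\SA_i^+(z)=\epsilon_i\,q_i^{-2\beta_i}\,z^{t_i}\,\SA_i^-(z),
\]
required to hold on the weight space at depth $\beta=\sum_i\beta_i\alpha_i$ below the top, with constants $\epsilon_i,t_i$ independent of $\beta$. We call a module \emph{reciprocal} when it holds. The descent to a truncation and the finiteness of the length follow quickly from this identity.

The central point is that a simple module $V$ is reciprocal. Let $\omega$ be its top vector, and let $w_-$ be the \emph{bottom} vector of a fundamental representation $W$. Let $\CU_\mu$ act on $W\otimes V$ through the Drinfeld coproduct, and consider the diagonal matrix coefficient at $w_-\otimes\omega$. On an element whose raising operators stand on the left, this coefficient is computed in $V$, and it is a matrix coefficient of $\SA_i^+$ up to normalization. Once the raising operators are moved to the right, it is computed in the finite-dimensional module $W$, where its denominator is visible. This gives polynomiality, with the exact truncation parameters.

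Reciprocity then passes to both kinds of products for a common reason. For a generic spectral parameter the Drinfeld--Cartan elements act diagonally, and the identity survives specialization.

Several ideas are borrowed. The use of a fundamental representation and of its two extremal vectors comes from the R-matrix proofs in \cite{HZ1,Z,HZ2}. Reciprocity is a variant of the balancing condition of \cite[\S 3.4]{HZ2}, and the descent in Proposition \ref{prop:descent} follows that source. The finiteness argument in Proposition \ref{prop:length} adapts the idea of \cite[\S 11]{H}, and we give it in full. Density of generic spectral parameters is used in \cite{KLLPW} to construct coproducts for truncated shifted Yangians. That argument goes through generic simplicity of tensor products, whereas ours only separates eigenvalues. What we believe to be new is the double computation in Proposition \ref{prop:poly}, together with the resulting proof. The results that we quote are the four standard facts stated in Section \ref{sec:prelim}; no result of \cite{HZ2} or \cite{Z} is used.

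The sections are arranged as follows.

Section \ref{sec:prelim} fixes notation and states the quoted results.

Section \ref{sec:trunc} recalls the truncations, and shows that a reciprocal module descends to one of them and has finite length.

Section \ref{sec:simple} proves that simple modules are reciprocal (Theorem \ref{thm:simple}).

Section \ref{sec:products} treats products and completes the proof of Theorem \ref{thm:main}.

Section \ref{sec:appli} recovers two consequences drawn in \cite{HZ2}.

\section{Background on shifted quantum affine algebras}\label{sec:prelim}

This section collects the definitions and the known facts that we need. Our conventions are those of \cite{HZ2}, and $\BN=\BZ_{\geq0}$.

Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of $\Glie$. Let $d_i$ be the coprime positive integers for which $b_{ij}:=d_ic_{ij}$ is symmetric, and put $q_i:=q^{d_i}$. When $c_{ij}<0$ we have $b_{ij}=-\max(d_i,d_j)$. Write $\alpha_i$ for the simple roots, $\varpi_i^\vee$ for the fundamental coweights, and $\BQ_+:=\sum_i\BN\alpha_i$. The coefficient of $\alpha_i$ in $\beta\in\BQ_+$ is denoted by $\beta_i$. The longest element of the Weyl group induces an involution $i\mapsto\bar\imath$ of $I$. With $r^\vee:=\max_i d_i$ and $h^\vee$ the dual Coxeter number, set
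\[
\kappa:=q^{r^\vee h^\vee}.
\]
For an integer $s\neq0$, the matrix $(q^{sb_{ij}}-q^{-sb_{ij}})_{i,j\in I}$ is invertible. Its inverse $G(s)$ satisfies
\begin{equation}\label{eq:G}
G_{ij}(s)=G_{ji}(s)=G_{\bar\imath\bar\jmath}(s)=-G_{ij}(-s).
\end{equation}

\subsection{The algebras}
Let $\mu=\sum_i m_i\varpi_i^\vee$ be a coweight. The algebra $\CU_\mu$ of \cite{FT} is generated by elements $x_{i,m}^\pm$, for $i\in I$ and $m\in\BZ$, and by a commutative subalgebra $\CU_\mu^0$. The latter is generated by invertible elements $\phi_{i,0}^+$, $\phi_{i,m_i}^-$ and by elements $h_{i,s}$, $s\neq0$. We form the series $x_i^\pm(z):=\sum_m x_{i,m}^\pm z^m$ and
\begin{align*}
\phi_i^+(z)&=\sum_m\phi_{i,m}^+z^m:=\phi_{i,0}^+\exp\Big((q-q^{-1})\sum_{s>0}h_{i,s}z^s\Big),\\
\phi_i^-(z)&=\sum_m\phi_{i,m}^-z^m:=\phi_{i,m_i}^-z^{m_i}\exp\Big((q^{-1}-q)\sum_{s<0}h_{i,s}z^s\Big).
\end{align*}
The products $\phi_{i,0}^+\phi_{i,m_i}^-$ are central, and
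\begin{gather}
\phi_{i,0}^+x_{j,m}^\pm=q^{\pm b_{ij}}x_{j,m}^\pm\phi_{i,0}^+,\qquad
[h_{i,s},x_{j,m}^\pm]=\pm\frac{q^{sb_{ij}}-q^{-sb_{ij}}}{s(q-q^{-1})}\,x_{j,m+s}^\pm,\label{eq:hx}\\
[x_{i,m}^+,x_{j,n}^-]=\delta_{ij}\frac{\phi_{i,m+n}^+-\phi_{i,m+n}^-}{q_i-q_i^{-1}}.\label{eq:xx}
\end{gather}
The remaining relations are Drinfeld's quadratic and Serre relations among generators $x^\pm_{i,m}$ of a fixed sign. They do not enter our computations. If $\CU_\mu^\pm$ is the subalgebra generated by the $x_{i,m}^\pm$, then \eqref{eq:hx} and \eqref{eq:xx} give
\begin{equation}\label{eq:tri}
\CU_\mu=\CU_\mu^-\,\CU_\mu^0\,\CU_\mu^+.
\end{equation}

\subsection{Representations}
The weight spaces of a $\CU_\mu$-module are the joint eigenspaces of the $\phi_{i,0}^+$, so that weights belong to $(\BC^\times)^I$. For $\beta\in\BQ_+$ put $\overline\beta:=(q^{\sum_jb_{ij}\beta_j})_{i\in I}$. A module lies in $\CO_\mu$ if it is a direct sum of finite-dimensional weight spaces whose weights lie in finitely many sets of the form $\{\lambda\overline\beta^{-1}:\beta\in\BQ_+\}$. It is \emph{top graded} if a single $\lambda$ suffices and the weight space of weight $\lambda$ is a line. In that case $V[\beta]$ denotes the weight space of weight $\lambda\overline\beta^{-1}$, and we call $\beta$ its \emph{depth}.

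A \emph{highest $\ell$-weight vector} is a joint eigenvector of $\CU_\mu^0$ killed by all the $x^+_{i,m}$. A \emph{highest $\ell$-weight module} is a module generated by such a vector.

A \emph{rational $\ell$-weight} is a tuple $\Bf=(\Bf_i(z))_{i\in I}$ of rational functions that are regular and nonzero at $z=0$. Its coweight is $\sum_i(\deg\Bf_i)\varpi_i^\vee$. A vector has $\ell$-weight $\Bf$ if $\phi_i^+(z)$ and $\phi_i^-(z)$ act on it by the expansions of $\Bf_i(z)$ at $0$ and at $\infty$, respectively. We call $\Bf$ \emph{polynomial} if all the $\Bf_i$ are polynomials. Up to a constant factor, $\Bf$ is then a product of the $\ell$-weights
\[
\Psi_{l,a}:=(1-\delta_{il}az)_{i\in I},\qquad l\in I,\ a\in\BC^\times.
\]
Let $\Bn\mapsto\widetilde\Bn$ be the multiplicative map on polynomial $\ell$-weights that fixes constants and sends $\Psi_{l,a}$ to $\Psi_{\bar l,a\kappa}$.

\begin{theorem}[{\cite[Theorem 4.12]{H}}]\label{thm:class}
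For each rational $\ell$-weight $\Bf$ of coweight $\mu$, there is a unique simple module $L(\Bf)$ in $\CO_\mu$ with a highest $\ell$-weight vector of $\ell$-weight $\Bf$. Every simple module in $\CO_\mu$ is of this form.
\end{theorem}

For $\lambda\in(\BC^\times)^I$, the one-dimensional module $L(\lambda)$ is called \emph{invertible}. The module $L(\lambda)\otimes V$ is obtained from $V$ by multiplying the actions of $x_i^+(z)$ and $\phi_i^\pm(z)$ by $\lambda_i$.

\subsection{The Drinfeld coproduct and the fusion product}
Let $u$ be an indeterminate, and let $\mathbb{A}\subset\BC((u))$ be the ring of rational functions regular at $u=1$.

\begin{theorem}[{\cite[\S 10.1]{FT}, \cite[\S 5]{H}}]\label{thm:fusion}
There is an algebra homomorphism $\Delta_u:\CU_{\mu+\mu'}\to(\CU_\mu\otimes\CU_{\mu'})((u))$ given by
\begin{align*}
\Delta_u(x_i^+(z))&=x_i^+(z)\otimes1+\phi_i^-(z)\otimes x_i^+(uz),\\
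\Delta_u(x_i^-(z))&=1\otimes x_i^-(uz)+x_i^-(z)\otimes\phi_i^+(uz),\\
\Delta_u(\phi_i^\pm(z))&=\phi_i^\pm(z)\otimes\phi_i^\pm(uz).
\end{align*}
Let $V\in\CO_\mu$ and $V'\in\CO_{\mu'}$ be highest $\ell$-weight modules, and let $X$ be the $\mathbb{A}\otimes\CU_{\mu+\mu'}$-submodule of $(V\otimes V')((u))$ generated by $V[0]\otimes V'[0]$. Then the \emph{fusion product} $V*V':=X/(u-1)X$ is a highest $\ell$-weight module in $\CO_{\mu+\mu'}$.
\end{theorem}

Fusion products of several modules are defined by iteration. The choice of brackets will play no role.

\subsection{The quantum affine algebra}
The algebra $\qaf$ is the quotient of $\CU_0$ by the relations $\phi_{i,0}^+\phi_{i,0}^-=1$, and $\Ohat$ is the category of its modules that lie in $\CO_0$. Tensor products in $\Ohat$ are taken with respect to the Drinfeld--Jimbo coproduct $\Delta$. We write $\qaf_{\gamma}$ for the part of $\qaf$ of weight $\gamma$.

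\begin{prop}[{\cite[Proposition 7.1]{Da}}]\label{prop:Damiani}
For $j\in I$ and $s\neq0$,
\[
\Delta(h_{j,s})\in h_{j,s}\otimes1+1\otimes h_{j,s}+\sum_{0\neq\gamma\in\BQ_+}\qaf_{-\gamma}\otimes\qaf_{\gamma}.
\]
\end{prop}

The cases $s>0$ and $s<0$ are exchanged by the usual anti-isomorphism of \cite{Beck}, which inverts $q$ and swaps the two families of Chevalley generators. The last fact that we need describes the fundamental representation at the node $\bar\imath$, for a convenient spectral parameter.

\begin{prop}[{\cite{CP}, \cite[Lemma 6.8]{FM}}]\label{prop:fund}
For $i\in I$ there is a finite-dimensional simple $\qaf$-module $W_i$ whose highest and lowest weight spaces are lines $\BC w_+$ and $\BC w_-$, with
\[
\phi_j^\pm(z)w_+=\Big(q_i\frac{1-z\kappa^{-1}}{1-z\kappa^{-1}q_i^2}\Big)^{\delta_{j\bar\imath}}w_+,\qquad
\phi_j^\pm(z)w_-=\Big(q_i^{-1}\frac{1-zq_i^2}{1-z}\Big)^{\delta_{ji}}w_-.
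\]
\end{prop}

\section{Truncations and reciprocal modules}\label{sec:trunc}

Here we recall the series that define truncations and introduce reciprocal modules. We then show that such modules satisfy both conclusions of the main theorem.

\subsection{A-series}
Set $H_{i,s}:=s(q-q^{-1})\sum_jG_{ij}(s)h_{j,s}$. By \eqref{eq:hx} we have $[H_{i,s},x_{j,m}^\pm]=\pm\delta_{ij}x_{j,m+s}^\pm$. In terms of these elements, the A-series of \cite{FT,H,HZ2} are
\begin{equation}\label{eq:A}
\BA_i^\pm(z):=\exp\Big(\sum_{\pm s>0}\frac{q_i^{-2s}-1}{|s|}H_{i,s}z^s\Big).
\end{equation}
Let $H_{i,s}[\Bf]$ and $\BA_i^\pm[\Bf](z)$ be the eigenvalues of $H_{i,s}$ and $\BA_i^\pm(z)$ on a vector of $\ell$-weight $\Bf$. The first is additive in $\Bf$ and the second is multiplicative. Neither depends on constant factors of $\Bf$. Expanding $\log(1-(az)^{\pm1})$ gives
\begin{equation}\label{eq:HPsi}
H_{i,s}[\Psi_{l,a}]=-a^sG_{il}(s)\qquad\text{for all }s\neq0.
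\end{equation}
For a polynomial $\ell$-weight $\Ba$, the \emph{modified A-series} are
\[
\SA_i^{\Ba,\pm}(z)=\sum_k\SA_{i,k}^{\Ba,\pm}z^k:=\BA_i^\pm(z)\big/\BA_i^\pm[\Ba](z).
\]
We omit $\Ba$ when it is clear from the context. These series satisfy
\begin{equation}\label{eq:GKLO}
\phi_i^+(z)=\phi_{i,0}^+\,\frac{\Ba_i(z)}{\Ba_i(0)}\cdot\frac{\prod_{j:c_{ji}<0}\prod_{r=1}^{-c_{ji}}\SA_j^+(zq_j^{c_{ji}+2r})}{\SA_i^+(z)\,\SA_i^+(zq_i^2)}.
\end{equation}
Indeed, for $\Ba=1$, divide by $\phi_{i,0}^+$ and take logarithms. The sum over $r$ telescopes, and on each side the coefficient of $z^s/s$ is $\sum_j(q^{sb_{ij}}-q^{-sb_{ij}})H_{j,s}$. For general $\Ba$, divide this identity by its value at the $\ell$-weight $\Ba$.

It is convenient to encode products of generators by Laurent polynomials. A word $\Bj=(j_1,\dots,j_n)$ in $I$ has weight $\alpha_{j_1}+\dots+\alpha_{j_n}$. Define linear maps
\[
x_\Bj^\pm:\BC[y_1^{\pm1},\dots,y_n^{\pm1}]\to\CU_\mu^\pm,\qquad y_1^{e_1}\cdots y_n^{e_n}\mapsto x_{j_1,e_1}^\pm\cdots x_{j_n,e_n}^\pm,
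\]
and apply them to formal series coefficient by coefficient. Then
\begin{equation}\label{eq:Hword}
[H_{i,s},x_\Bj^\pm(f)]=\pm\,x_\Bj^\pm\Big(f\sum_{k:j_k=i}y_k^s\Big).
\end{equation}
Let $R_{i,\Bj}^+(z)$ and $R_{i,\Bj}^-(z)$ be the expansions at $z=0$ and at $z=\infty$ of
\[
\prod_{k:j_k=i}\frac{1-q_i^{-2}zy_k}{1-zy_k}.
\]
Exponentiating \eqref{eq:Hword}, we obtain for a word $\Bj$ of weight $\beta$
\begin{align}
x_\Bj^+(f)\,\SA_i^+(z)&=\SA_i^+(z)\,x_\Bj^+\big(fR_{i,\Bj}^+(z)\big),\label{eq:xA}\\
\SA_i^+(z)\,x_\Bj^-(f)&=x_\Bj^-\big(fR_{i,\Bj}^+(z)\big)\,\SA_i^+(z),\label{eq:Ax+}\\
\SA_i^-(z)\,x_\Bj^-(f)&=q_i^{2\beta_i}\,x_\Bj^-\big(fR_{i,\Bj}^-(z)\big)\,\SA_i^-(z).\label{eq:Ax-}
\end{align}

\subsection{Adjoint truncations}
Let $\Ba$ be a polynomial $\ell$-weight. Write $n_i$ for the degree of $\Ba_i$ and $\Ba_{i,n_i}$ for its leading coefficient. The pair $(\mu,\Ba)$ is \emph{truncatable} if there are $t_j\in\BN$, necessarily unique, such that
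\begin{equation}\label{eq:truncatable}
\sum_jc_{ji}t_j=n_i-m_i\qquad(i\in I).
\end{equation}
We say that $\Bz\in(\BC^\times)^I$ is \emph{admissible} for $\Ba$ if $\prod_j\Bz_j^{c_{ji}}=\Ba_{i,n_i}/\Ba_i(0)$ for all $i$.

\begin{defi}[{\cite{FT}, in the form of \cite[\S 3.3]{HZ2}}]\label{def:trunc}
Let $(\mu,\Ba)$ be truncatable and let $\Bz$ be admissible. The \emph{adjoint truncation} $\CU_\mu^{\Ba,\Bz}$ is generated by $\CU_\mu$ and by invertible elements $\psi_i^\pm$ that commute with each other and with $\CU_\mu^0$, subject to
\begin{gather}
\SA_{i,k}^+=0\quad(k>t_i),\qquad \SA_{i,k}^-=\SA_{i,-t_i}^-\SA_{i,k+t_i}^+\quad(k\in\BZ),\label{eq:T1}\\
\psi_i^+x_{j,m}^\pm=q_i^{\pm\delta_{ij}}x_{j,m}^\pm\psi_i^+,\quad \psi_i^+\psi_i^-=(-q_i)^{-t_i}\Bz_i,\quad \SA_{i,t_i}^+=(-1)^{t_i}(\psi_i^+)^2,\label{eq:T2}\\
\phi_{i,0}^+=\prod_j(\psi_j^+)^{c_{ji}},\qquad\phi_{i,m_i}^-=\prod_j(\psi_j^-)^{c_{ji}}.\label{eq:T3}
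\end{gather}
A $\CU_\mu$-module \emph{descends} to $\CU_\mu^{\Ba,\Bz}$ if it is the pullback of a $\CU_\mu^{\Ba,\Bz}$-module along the natural map $\CU_\mu\to\CU_\mu^{\Ba,\Bz}$.
\end{defi}

\subsection{Reciprocal modules}

\begin{defi}\label{def:rec}
Let $V\in\CO_\mu$ be top graded, and suppose that the central elements $\phi_{i,0}^+\phi_{i,m_i}^-$ act on $V$ by scalars. We say that $V$ is \emph{$\Ba$-reciprocal} if there are $t_i\in\BN$ and $\epsilon_i\in\BC^\times$ such that, for all $i\in I$ and $\beta\in\BQ_+$,
\begin{equation}\label{eq:rec}
\SA_i^{\Ba,+}(z)=\epsilon_i\,q_i^{-2\beta_i}z^{t_i}\,\SA_i^{\Ba,-}(z)\qquad\text{on }V[\beta].
\end{equation}
\end{defi}

The assumptions in the first sentence hold for every highest $\ell$-weight module in $\CO_\mu$, and for every tensor product of top graded modules in $\Ohat$. Recall that $\SA_i^\pm(z)$ is a power series in $z^{\pm1}$ with constant term $1$. Hence \eqref{eq:rec} implies that $\SA_i^+(z)$ acts on $V[\beta]$ as a polynomial of degree $t_i$, whose leading coefficient is the scalar $\epsilon_iq_i^{-2\beta_i}$. It also implies the relations \eqref{eq:T1} on $V$.

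\begin{prop}\label{prop:descent}
Let $V\in\CO_\mu$ be $\Ba$-reciprocal. Then $(\mu,\Ba)$ is truncatable. For every admissible $\Bz$, the tensor product of $V$ with some invertible module descends to $\CU_\mu^{\Ba,\Bz}$.
\end{prop}

\begin{proof}
Choose $\theta_i$ with $\theta_i^2=(-1)^{t_i}\epsilon_i$. Tensoring with an invertible module does not affect \eqref{eq:rec}, so we may assume that $\phi_{i,0}^+$ acts on $V[0]$ by $\prod_j\theta_j^{c_{ji}}$.

The line $V[0]$ is the top of a simple subquotient of $V$, so its $\ell$-weight is rational by Theorem \ref{thm:class}. On this line \eqref{eq:GKLO} is therefore an identity of rational functions, and we may compare leading terms at $z=\infty$. The degrees give \eqref{eq:truncatable}. Since $\sum_{r=1}^{-c}(c+2r)=-c$, the coefficients give
\begin{equation}\label{eq:top}
\phi_{i,m_i}^-=\phi_{i,0}^+\frac{\Ba_{i,n_i}}{\Ba_i(0)}\prod_j(\epsilon_jq_j^{t_j})^{-c_{ji}}=\prod_j\big((-q_j)^{-t_j}\Bz_j\theta_j^{-1}\big)^{c_{ji}}\quad\text{on }V[0].
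\end{equation}
Let $\psi_i^+$ act on $V[\beta]$ by $\theta_iq_i^{-\beta_i}$, and put $\psi_i^-:=(-q_i)^{-t_i}\Bz_i(\psi_i^+)^{-1}$. The relations \eqref{eq:T1}, \eqref{eq:T2} and the first relation of \eqref{eq:T3} are then immediate. The second relation of \eqref{eq:T3} holds on $V[0]$ by \eqref{eq:top}. It holds on all of $V$ because both of its sides become scalars after multiplication by $\phi_{i,0}^+$.
\end{proof}

\begin{prop}\label{prop:length}
An $\Ba$-reciprocal module $V$ has finite length.
\end{prop}

\begin{proof}
Let $M$ be a nonzero subquotient of $V$, and choose $\beta$ of minimal height with $M[\beta]\neq0$. We shall show that $\beta$ belongs to a finite set $B$ independent of $M$. The length of $V$ is then at most $\sum_{\beta\in B}\dim V[\beta]$.

The space $M[\beta]$ contains a highest $\ell$-weight vector $v$. Let $P_i(z)$ and $F_i(z)$ be the eigenvalues of $\SA_i^+(z)$ and $\phi_i^+(z)$ on $v$. By \eqref{eq:Ax+},
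\[
\SA_i^+(z)\,x_{i,0}^-v=P_i(z)\Big(x_{i,0}^-+(1-q_i^{-2})\sum_{s>0}z^sx_{i,s}^-\Big)v,
\]
and the left side is a polynomial in $z$. Apply $x_{i,0}^+$ and use \eqref{eq:xx}. As $\phi_{i,s}^-=0$ for large $s$, we find that $P_i(z)F_i(z)$ is a polynomial. By \eqref{eq:GKLO}, this means that
\begin{equation}\label{eq:div}
P_i(zq_i^2)\quad\text{divides}\quad\Ba_i(z)\prod_{j:c_{ji}<0}\prod_{r=1}^{-c_{ji}}P_j(zq_j^{c_{ji}+2r}).
\end{equation}

Let $Z\subset\BC^\times$ be the set of all roots of the polynomials $P_i(zq_i)$, $i\in I$. It has at most $T:=\sum_it_i$ elements. Let $S$ be the set of all roots of the polynomials $\Ba_i(zq_i^{-1})$. Suppose that $P_i(\zeta q_i)=0$ and $\zeta\notin S$. Taking $z=\zeta q_i^{-1}$ in \eqref{eq:div}, we get $\zeta q^{-e}\in Z$, where
\[
e=d_i+d_j-d_j(c_{ji}+2r)
\]
for some $j$ and $r$ occurring in the product. Since $d_j|c_{ji}+2r|\leq-b_{ji}=\max(d_i,d_j)$, we have $1\leq e\leq9$. Repeating this step never returns to an earlier element of $Z$, because $q$ has infinite order. We must therefore reach $S$ in at most $T$ steps, and so $Z\subset\bigcup_{k=0}^{9T}q^kS$.

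Thus $P_i$ has constant term $1$, degree $t_i$, and roots in a fixed finite set. There are finitely many such polynomials. The leading coefficient $\epsilon_iq_i^{-2\beta_i}$ of $P_i$ determines $\beta_i$, so there are finitely many possible $\beta$.
\end{proof}

\section{Truncation series from the Drinfeld coproduct}\label{sec:simple}

In this section we prove that simple modules are reciprocal. Fix polynomial $\ell$-weights $\Bm$ and $\Bn$, and set
\[
V:=L(\Bm/\Bn)\in\CO_\mu,\qquad\Ba:=\Bm\widetilde\Bn.
\]
Constant factors of $\Ba$ do not affect the series $\SA_i^\pm(z)$, so we may assume that $\Bn_j(0)=1$ for all $j$. Fix also $i\in I$, and let $W:=W_i$ and $w_\pm$ be as in Proposition \ref{prop:fund}. Let $\omega$ span $V[0]$. We denote by $\omega^*$ and $w_-^*$ the linear forms on $V$ and $W$ that take the value $1$ on $\omega$ and $w_-$, respectively, and vanish on the other weight spaces.

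\subsection{The top eigenvalue}
The eigenvalue of $\SA_i^\pm(z)$ on $\omega$ is
\[
p^\pm(z):=\BA_i^\pm[\Bn\widetilde\Bn](z)^{-1}.
\]
The next lemma finds this series inside $W$. It is a form of the Baxter polynomiality of \cite{FH}, and it plays the role of \cite[Lemma 4.3]{HZ2}.

\begin{lem}\label{lem:top}
\textup{(i)} For every word $\Bj$ and every Laurent polynomial $f$,
\[
w_-^*\Big(x_\Bj^-\Big(f\prod_k\Bn_{j_k}(z/y_k)\Big)w_+\Big)=p^+(z)\;w_-^*\big(x_\Bj^-(f)w_+\big).
\]
\textup{(ii)} There are $t_i\in\BN$ and $\epsilon_i\in\BC^\times$ such that $p^+(z)=\epsilon_iz^{t_i}p^-(z)$.
\end{lem}

\begin{proof}
Both assertions are multiplicative in $\Bn$, so let $\Bn=\Psi_{l,a}$. Write $\Lambda(f):=w_-^*(x_\Bj^-(f)w_+)$. By \eqref{eq:HPsi} and \eqref{eq:G}, the eigenvalues of $H_{l,-s}$ on $w_+$ and $w_-$ are, respectively,
\[
(1-q_i^{-2s})\,\kappa^sG_{i\bar l}(s)\qquad\text{and}\qquad-(1-q_i^{-2s})\,G_{il}(s).
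\]
Their difference is $a^{-s}(q_i^{-2s}-1)H_{i,s}[\Bn\widetilde\Bn]$. Hence \eqref{eq:Hword} gives, for all $s\neq0$ and all $f$,
\[
\Lambda\Big(f\sum_{k:j_k=l}(a/y_k)^s\Big)=(q_i^{-2s}-1)\,H_{i,s}[\Bn\widetilde\Bn]\;\Lambda(f).
\]
Multiply by $-z^s/|s|$, sum over $\pm s>0$, and exponentiate. In view of \eqref{eq:A}, we obtain
\begin{equation}\label{eq:pm}
\Lambda\Big(f\prod_{k:j_k=l}\big(1-(az/y_k)^{\pm1}\big)\Big)=p^\pm(z)\,\Lambda(f).
\end{equation}
The upper sign is (i).

For (ii), choose $\Bj$ and $f$ with $\Lambda(f)=1$, which is possible since $W=\CU_0^-w_+$. Let $t_i$ be the number of letters $l$ in $\Bj$. The two products in \eqref{eq:pm} differ by the factor $z^{t_i}g$, where $g:=\prod_{k:j_k=l}(-a/y_k)$. Therefore $p^+(z)=\Lambda(fg)\,z^{t_i}p^-(z)$, and $\Lambda(fg)\neq0$ because $p^+(z)\neq0$.
\end{proof}

\subsection{Polynomiality of A-series}

\begin{prop}\label{prop:poly}
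On each weight space $V[\beta]$, the series $\SA_i^+(z)$ acts as a polynomial in $z$.
\end{prop}

\begin{proof}
Let $\CU_\mu$ act on $(W\otimes V)((u))$ through $\Delta_u$. Explicitly,
\begin{align}
x_{j,m}^+&\longmapsto x_{j,m}^+\otimes1+\sum_{r\geq0}\phi_{j,-r}^-\otimes u^{m+r}x_{j,m+r}^+,\label{eq:D+}\\
x_{j,m}^-&\longmapsto 1\otimes u^mx_{j,m}^-+\sum_{r\geq0}x_{j,m-r}^-\otimes u^r\phi_{j,r}^+.\label{eq:D-}
\end{align}
Put $\xi:=w_-\otimes\omega$ and $\xi^*:=w_-^*\otimes\omega^*$. We compute the coefficient $\xi^*(Y\xi)\in\BC((u))$, for $Y\in\CU_\mu$, in two ways.

\smallskip
\emph{Computation in $W$.} We claim that
\begin{equation}\label{eq:claim}
p^+(u)\,\xi^*(Y\xi)\in\BC[u^{\pm1}]\qquad\text{for all }Y\in\CU_\mu.
\end{equation}
The space $(W\otimes\omega)[u^{\pm1}]$ is stable under $\CU_\mu^0$. It is also stable under $\CU_\mu^+$, by \eqref{eq:D+}, since the $x^+_{j,m}$ kill $\omega$. By \eqref{eq:tri}, it is thus enough to consider the series
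\[
\Phi(u):=\xi^*\big(x_\Bj^-(f)(w\otimes\omega)\big),\qquad\text{where } w=x_{\Bj'}^-(g)w_+.
\]
Let $y_k$ and $y_k'$ be the variables attached to $\Bj$ and $\Bj'$. In \eqref{eq:D-}, the first term lowers the weight in $V$ and the second preserves it. So only the second term contributes to $\Phi(u)$, and
\[
\Phi(u)=w_-^*\Big(x_{\Bj\Bj'}^-\Big(fg\prod_k\frac{\Bm_{j_k}(u/y_k)}{\Bn_{j_k}(u/y_k)}\Big)w_+\Big),
\]
where the fractions are expanded at $u=0$. Now apply Lemma \ref{lem:top}(i) to the concatenated word $\Bj\Bj'$. The denominators cancel, leaving
\[
p^+(u)\,\Phi(u)=w_-^*\Big(x_{\Bj\Bj'}^-\Big(fg\prod_k\Bm_{j_k}(u/y_k)\prod_k\Bn_{j_k'}(u/y_k')\Big)w_+\Big).
\]
This is a polynomial in $u$, which proves \eqref{eq:claim}.

\smallskip
\emph{Computation in $V$.} Take $Y=x_\Bj^+(f)\,x_{\Bj'}^-(g)$, where $\Bj,\Bj'$ are words of weight $\beta$ and $f,g$ are Laurent monomials. The $x_{j,m}^-$ kill $w_-$, so \eqref{eq:D-} gives
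\[
x_{\Bj'}^-(g)\,\xi=u^{\deg g}\;w_-\otimes x_{\Bj'}^-(g)\omega.
\]
In \eqref{eq:D+}, the first term raises the weight in $W$ and the second preserves it. So only the second term contributes to $\xi^*(Y\xi)$. By Proposition \ref{prop:fund},
\[
\sum_{r\geq0}(uy)^r\,\phi_{j,-r}^-w_-=\Big(q_i\,\frac{1-q_i^{-2}uy}{1-uy}\Big)^{\delta_{ji}}w_-.
\]
Consequently, with $d:=\deg f+\deg g$,
\[
\xi^*(Y\xi)=q_i^{\beta_i}u^d\;\omega^*\Big(x_\Bj^+\big(fR_{i,\Bj}^+(u)\big)\,x_{\Bj'}^-(g)\,\omega\Big).
\]
We have $\omega^*\circ\SA_i^+(u)=p^+(u)\,\omega^*$. Thus \eqref{eq:xA} turns the last formula into
\begin{equation}\label{eq:key}
p^+(u)\,\xi^*(Y\xi)=q_i^{\beta_i}u^d\;\omega^*\Big(x_\Bj^+(f)\,\SA_i^+(u)\,x_{\Bj'}^-(g)\,\omega\Big).
\end{equation}

\smallskip
The vectors $x_{\Bj'}^-(g)\omega$ span $V[\beta]$. The forms $\omega^*\circ x_\Bj^+(f)$ span its dual: since $V$ is simple, \eqref{eq:tri} shows that they have no common zero other than $0$. By \eqref{eq:claim} and \eqref{eq:key}, every matrix coefficient of the power series $\SA_i^+(u)$ on the finite-dimensional space $V[\beta]$ is a polynomial.
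\end{proof}

\begin{theorem}\label{thm:simple}
The simple module $L(\Bm/\Bn)$ is $\Bm\widetilde\Bn$-reciprocal.
\end{theorem}

\begin{proof}
Take $t_i$ and $\epsilon_i$ from Lemma \ref{lem:top}(ii). By Proposition \ref{prop:poly}, the operator
\[
E(z):=\SA_i^+(z)-\epsilon_iq_i^{-2\beta_i}z^{t_i}\SA_i^-(z)
\]
on $V[\beta]$ is a Laurent series in $z^{-1}$. For a word $\Bj$ of weight $\beta$, put $D(z):=\prod_{k:j_k=i}(1-zy_k)$. Then $D(z)R_{i,\Bj}^\pm(z)=D(zq_i^{-2})$, so \eqref{eq:Ax+} and \eqref{eq:Ax-} give
\[
E(z)\,x_\Bj^-\big(fD(z)\big)\omega=\big(p^+(z)-\epsilon_iz^{t_i}p^-(z)\big)\,x_\Bj^-\big(fD(zq_i^{-2})\big)\omega=0
\]
for all $f$. The leading coefficient of $D(z)$ is an invertible Laurent polynomial. If $E(z)$ were nonzero, its leading coefficient would therefore kill all the vectors $x_\Bj^-(f)\omega$. These span $V[\beta]$, so $E(z)=0$.
\end{proof}

\section{Products and descent to truncations}\label{sec:products}

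It remains to pass from simple modules to their products. We do this for both products by varying a spectral parameter, and then state the main theorem.

\subsection{Products of reciprocal modules}

\begin{prop}\label{prop:product}
Let $V$ be $\Ba$-reciprocal and let $V'$ be $\Ba'$-reciprocal.
\begin{itemize}
\item[(i)] If both are highest $\ell$-weight modules, then $V*V'$ is $\Ba\Ba'$-reciprocal.
\item[(ii)] If both lie in $\Ohat$, then $V\otimes V'$ is $\Ba\Ba'$-reciprocal.
\end{itemize}
\end{prop}

\begin{proof}
Let $t_i,\epsilon_i$ and $t_i',\epsilon_i'$ be the constants of $V$ and $V'$. Fix $i\in I$ and $\beta\in\BQ_+$, and set
\begin{gather*}
\SB_j^\pm(z;u):=\frac{\BA_j^\pm(z)}{\BA_j^\pm[\Ba](z)\;\BA_j^\pm[\Ba'](uz)},\\
E(z;u):=\SB_i^+(z;u)-\epsilon_i\epsilon_i'\,u^{t_i'}q_i^{-2\beta_i}z^{t_i+t_i'}\,\SB_i^-(z;u).
\end{gather*}
The coefficients of these series in $z$ are polynomials in the $h_{j,s}$ and in $u^{\pm1}$. Since $\SB_j^\pm(z;1)=\SA_j^{\Ba\Ba',\pm}(z)$, it suffices to show that $E(z;1)$ vanishes at depth $\beta$ in the product.

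Consider the finite-dimensional space
\[
M:=\bigoplus_\gamma M_\gamma,\qquad M_\gamma:=V[\gamma]\otimes V'[\beta-\gamma].
\]
By the \emph{diagonal action} on $M$ we mean the one in which $h_{j,s}$ acts by $h_{j,s}\otimes1+u^s(1\otimes h_{j,s})$. For this action $\SB_j^\pm(z;u)$ becomes $\SA_j^{\Ba,\pm}(z)\otimes\SA_j^{\Ba',\pm}(uz)$. Hence $E(z;u)$ acts by zero, by \eqref{eq:rec}.

(i) The part of depth $\beta$ of the module $X$ of Theorem \ref{thm:fusion} lies in $M((u))$, on which $\Delta_u$ gives the diagonal action. It is thus killed by $E(z;u)$. Therefore $E(z;1)$ kills its image $(V*V')[\beta]$ in $X/(u-1)X$.

(ii) For $u\in\BC^\times$, let $V'_u$ be the twist of $V'$ by the automorphism of $\qaf$ that multiplies $x_{j,m}^\pm$ and $\phi_{j,m}^\pm$ by $u^m$. The $h_{j,s}$ act on $(V\otimes V_u')[\beta]=M$ by commuting matrices whose entries are Laurent polynomials in $u$. By Proposition \ref{prop:Damiani}, they preserve the decreasing filtration of $M$ by the height of $\gamma$, and they induce the diagonal action on $\operatorname{gr}M$.

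For the diagonal action, a joint eigenvalue of the $\SB_j^+(z;u)$ on $M_\gamma$ has the form $(P_j(z)P_j'(uz))_{j\in I}$. Here $P_j$ is an eigenvalue of $\SA_j^{\Ba,+}$ on $V[\gamma]$, and $P_j'$ is an eigenvalue of $\SA_j^{\Ba',+}$ on $V'[\beta-\gamma]$. As $\gamma$ varies, only finitely many polynomials $P_j$ and $P'_j$ occur, and all have constant term $1$. Exclude the finitely many $u$ for which some $P_j(z)$ and some $P_j'(uz)$ have a common root. Then the product $P_j(z)P_j'(uz)$ determines $P_j$, whose leading coefficient $\epsilon_jq_j^{-2\gamma_j}$ determines $\gamma_j$. So distinct blocks $M_\gamma$ have disjoint joint spectra.

For such $u$, each joint generalized eigenspace of the $h_{j,s}$ in $M$ contributes to a single degree of $\operatorname{gr}M$. Hence $M\cong\operatorname{gr}M$ as modules over the algebra generated by the $h_{j,s}$, and $E(z;u)$ vanishes on $(V\otimes V'_u)[\beta]$. The matrix entries of each coefficient of $E(z;u)$ are Laurent polynomials in $u$, and they vanish for all but finitely many $u$. They therefore vanish at $u=1$.
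\end{proof}

\subsection{Main result}

\begin{theorem}[{Hernandez--Zhang, \cite[Theorem 5.4]{HZ2}}]\label{thm:main}
Let $N\geq1$, and let $\Bm^{(k)},\Bn^{(k)}$ be polynomial $\ell$-weights for $1\leq k\leq N$. Put $L_k:=L(\Bm^{(k)}/\Bn^{(k)})$, let $\mu$ be the coweight of $\prod_k\Bm^{(k)}/\Bn^{(k)}$, and set
\[
\Ba:=\prod_{k=1}^N\Bm^{(k)}\,\widetilde{\Bn^{(k)}}.
\]
Then $(\mu,\Ba)$ is truncatable, and for every $\Bz$ admissible for $\Ba$ the following hold.
\begin{itemize}
\item[(i)] The fusion product $L_1*\cdots*L_N$ has finite length. Its tensor product with a suitable invertible module descends to $\CU_\mu^{\Ba,\Bz}$.
\item[(ii)] If every $L_k$ lies in $\Ohat$, then the $\qaf$-module $L_1\otimes\cdots\otimes L_N$ has finite length. Its tensor product with a suitable invertible module descends to $\CU_0^{\Ba,\Bz}$.
\end{itemize}
\end{theorem}

\begin{proof}
Both products are $\Ba$-reciprocal, by Theorem \ref{thm:simple}, Proposition \ref{prop:product} and induction on $N$. Apply Propositions \ref{prop:descent} and \ref{prop:length}.
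\end{proof}

\begin{example}
Let $\Glie=\mathfrak{sl}_3$, so that $\kappa=q^3$. Consider $L(\Bm/\Bn)$ with $\Bn_1(0)=\Bn_2(0)=1$. The module $W_1$ has dimension three, and
\[
x_{1,e}^-x_{2,e'}^-w_+=q^{-e'}x_{1,0}^-x_{2,0}^-w_+\neq0.
\]
By Lemma \ref{lem:top}(i), the top eigenvalue of $\SA_1^+(z)$ is $\Bn_1(z)\Bn_2(zq)$. By symmetry, that of $\SA_2^+(z)$ is $\Bn_2(z)\Bn_1(zq)$. The first truncation parameter is $\Ba_1(z)=\Bm_1(z)\Bn_2(zq^3)$. On the top vector, \eqref{eq:GKLO} for $i=1$ becomes
\[
\frac{\Bm_1(z)}{\Bn_1(z)}=\Bm_1(z)\Bn_2(zq^3)\cdot\frac{\Bn_2(zq)\Bn_1(zq^2)}{\Bn_1(z)\Bn_2(zq)\cdot\Bn_1(zq^2)\Bn_2(zq^3)}.
\]
\end{example}

\section{Applications}\label{sec:appli}

We finish with two consequences of the theorem, both due to \cite[\S 6]{HZ2}.

\subsection{Grothendieck rings}
In the topological Grothendieck rings $K_0(\Osh)$ and $K_0(\Ohat)$, the product of two simple classes is the class of the fusion product and of the tensor product, respectively. By Theorem \ref{thm:main}, it is a finite sum of simple classes.

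\begin{cor}
In each of $K_0(\Osh)$ and $K_0(\Ohat)$, the classes of the modules of finite length span a subring.
\end{cor}

\subsection{Simply connected truncations}
For a truncatable pair $(\mu,\Ba)$, the \emph{simply connected truncation} $\CU_\mu^\Ba$ of \cite[\S 3.2]{HZ2} is the quotient of $\CU_\mu$ by \eqref{eq:T1} and by the relations
\[
\Ba_i(0)\,\phi_{i,m_i}^-\,(\SA_{i,t_i}^+q_i^{t_i})^2=\Ba_{i,n_i}\,\phi_{i,0}^+\prod_{j:c_{ji}<0}(\SA_{j,t_j}^+q_j^{t_j})^{-c_{ji}}\qquad(i\in I).
\]
These relations hold in $\CU_\mu^{\Ba,\Bz}$. Indeed, \eqref{eq:T2} gives $\psi_j^+/\psi_j^-=\Bz_j^{-1}\SA_{j,t_j}^+q_j^{t_j}$, and it remains to use \eqref{eq:T3} and the admissibility of $\Bz$. Moreover, their validity on a module is unaffected by tensoring with an invertible module. So no twist is needed for this truncation.

\begin{cor}
The products in Theorem \ref{thm:main} are modules over $\CU_\mu^\Ba$. In particular, every simple module $L(\Bm/\Bn)$ in $\CO_\mu$ is a module over $\CU_\mu^{\Bm\widetilde\Bn}$.
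\end{cor}

\end{document}
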